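\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Dissipative Structure in ODE Reductions of a PDE:\\ How Many Fourier Modes the Kuramoto--Sivashinsky Equation Needs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor of about eight, the number $N$ of Fourier modes from which a Galerkin truncation of the Kuramoto--Sivashinsky (KS) equation on a domain of length $L$ is dissipative. For $N<L/\pi-2$ the truncation has exponentially growing solutions, even when it contracts phase-space volume. We prove that for $N+1\ge 5L/2$ it has an absorbing ball of radius $O(L)$, and that its mean dissipation and the sum of its positive Lyapunov exponents are $O(L)$, uniformly in $N$. The first two bounds hold for every energy-stable closure that leaves the wavenumbers below $5\pi$ untouched. The classical background flow method cannot give this result: we show that it requires at least of order $L^{4/3}$ modes. Our proof uses a logarithmic functional of the filtered velocity gradient.
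\end{abstract}

\section{Introduction}

Since the work of Lorenz \cite{Lorenz}, a standard way to study a dissipative partial differential equation (PDE) has been to keep finitely many modes and analyze the resulting ordinary differential equations (ODEs). Such a model can describe sustained chaos only if its trajectories stay bounded. The Lorenz system has this property, but a truncation does not inherit it automatically.

The issue is especially clear for the Kuramoto--Sivashinsky (KS) equation \cite{KT,Siv},
\begin{equation}\label{KS}
u_t+uu_x+u_{xx}+u_{xxxx}=0,
\end{equation}
with spatial period $L$. All long waves are linearly unstable. Solutions remain bounded only because the nonlinearity carries energy to short waves, and a truncation interrupts exactly this transfer.

Datta \cite{Datta} recently compared \eqref{KS} with the Lorenz system and with a volume-preserving three-variable system, which is Michelson's ODE for steady KS profiles \cite{Michelson,Wilczak}. On numerical evidence, that paper concludes that low-dimensional reductions may lose the dissipative structure of the PDE. It asks how many modes a truncation needs in order to recover it.

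The classical tool for such questions is the background flow method \cite{NST,CEES,Goodman,BG}, which uses $\|u-\phi\|^2$ as a Lyapunov function for a suitable profile $\phi$. The dissipativity of Galerkin and related schemes was studied by Foias, Jolly, Kevrekidis and Titi \cite{FJKT,JKT}. The method applies to a truncation once the retained modes resolve $\phi$. The best profile, due to Bronski and Gambill \cite{BG}, has a layer of width $L^{-1/3}$, which corresponds to about $L^{4/3}$ modes. The required resolution per unit length therefore grows with the domain. Goluskin and Fantuzzi \cite{GF} went beyond quadratic functionals by computer, for truncations at moderate $L$.

For the PDE itself, stronger estimates come from the coercive effect of the Burgers nonlinearity \cite{GO,Otto,GJO}. Most recently, Ingimarson, Kukavica and Xu \cite{IKX} obtained an absorbing ball of radius $O(L^{5/6})$, and their proof also bounds the time average of $\|u_{xx}\|^2$ by $O(L)$. They correct the energy by a functional $\int w|w|\,dx$ of the heat-smoothed gradient $w$, averaged over the smoothing scale. Their test functions contain all wavenumbers, so in a truncated equation they produce an additional cubic error.

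The aim of this paper is to answer the question of \cite{Datta} with the optimal dependence on $L$. Specifically, we prove that
(i) a fixed resolution of $5/2$ modes per unit length makes the truncation dissipative on every domain,
(ii) its Lyapunov spectrum then obeys extensive upper bounds, and
(iii) no background flow can prove this.
We know of no earlier proof that $O(L)$ Fourier modes suffice. Like \cite{IKX}, we add a functional of a smoothed gradient to the energy. Ours has essentially degree one and sees only a fixed band of wavenumbers. Its time derivative is therefore quadratic, and it is unaffected by what the model does outside that band.

Section 2 sets up the models and states the main theorem. Section 3 introduces the functional, and Section 4 proves the theorem. Section 5 treats Lyapunov exponents. Section 6 deals with under-resolved truncations and with background flows. Section 7 compares the regimes, and Section 8 concludes.

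\section{Setup and Main Result for the Truncated KS Equation}

\subsection{Galerkin truncation and choice of modes}

Throughout, $L\ge2\pi$, functions are real and $L$-periodic, and $k_n=2\pi n/L$. Integrals without a differential are taken in $x$ over one period. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the $L^p$ norm. The letters $C,c$ denote positive absolute constants. We abbreviate
\[
X=\|u_x\|,\qquad Y=\|u_{xx}\|.
\]

Let $E_N$ be the span of $\cos k_nx$ and $\sin k_nx$ for $1\le n\le N$, and let $P_N$ be the orthogonal projection onto it. The $N$-mode truncation is the ODE
\begin{equation}\label{Gal}
u_t+P_N(uu_x)+u_{xx}+u_{xxxx}=0,\qquad u(t)\in E_N .
\end{equation}
It satisfies $\frac12\frac{d}{dt}\|u\|^2=X^2-Y^2\le\frac14\|u\|^2$, so its solutions exist for all $t\ge0$. We call it \emph{dissipative} if it has an absorbing ball.

\subsection{Admissible closures}

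A smooth function $u(x,t)$ of zero spatial mean is called \emph{admissible} if its residual
\[
\eta=u_t+uu_x+u_{xx}+u_{xxxx}
\]
has the following two properties at each time:
\begin{itemize}
\item[(H1)] the Fourier coefficients of $\eta$ vanish for $|k_n|<5\pi$;
\item[(H2)] $\int u\eta\le0$.
\end{itemize}
No bound on the size of $\eta$ is assumed.

For a solution of \eqref{Gal} we have $\eta=(I-P_N)(uu_x)$. Hence (H2) holds with equality, and (H1) holds when $k_{N+1}\ge5\pi$, that is, when $N+1\ge5L/2$. The same is true for Galerkin projection onto any larger space of smooth mean-zero functions. One may also add any spectral viscosity acting on $|k_n|\ge5\pi$.

\subsection{Statement of the main theorem}

\begin{theorem}\label{main}
Every admissible $u$, and in particular every solution of \eqref{Gal} with
\[
N+1\ge \tfrac52L,
\]
satisfies for all $t\ge0$ in its interval of existence
\begin{align}
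\|u(t)\|^2&\le 2e^{-t/(26L)}\|u(0)\|^2+CL^2,\label{ball}\\
\int_0^t\big(\|u_x\|^2+\|u_{xx}\|^2\big)\,dt'&\le 26\|u(0)\|^2+CL(1+t).\label{avg}
\end{align}
\end{theorem}

Let $N_*(L)$ be the least positive integer such that \eqref{Gal} is dissipative for all $N\ge N_*(L)$. Theorem~\ref{main} and the elementary Proposition~\ref{under} below give
\begin{equation}\label{threshold}
\frac L\pi-2\le N_*(L)\le\frac{5L}{2}.
\end{equation}
The PDE is the case $\eta=0$. In that case \cite{IKX} already gives an estimate of the form \eqref{avg} and a smaller ball. The new content of Theorem~\ref{main} concerns $\eta\ne0$.

\section{A Logarithmic Functional of the Filtered Gradient}

\subsection{Definition and geometric interpretation}

If $v_t+vv_x=0$, the gradient $w=v_x$ obeys the continuity equation $w_t+(vw)_x=0$. The familiar entropy balance for a transported density then reads, formally,
\[
\frac{d}{dt}\int w\log|w|=-\int w^2 .
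\]
Positive slopes flatten and negative slopes steepen, and both effects lower the functional. The right side is what is needed to cancel the production term $X^2$ in the KS energy balance. This identity serves only as motivation, because $\log|w|$ is too singular to tolerate error terms. We replace $|w|$ inside the logarithm by a local average.

Fix $\kappa,\delta>0$ and let $\rho(y)=\frac\kappa2e^{-\kappa|y|}$. Convolutions are taken over $\mathbb R$. On periodic functions, $f\mapsto\rho*f$ is the inverse of $1-\kappa^{-2}\partial_x^2$ and is a self-adjoint contraction of $L^2$. For smooth $v$ define
\begin{equation}\label{Fdef}
w=v_x,\qquad a=\sqrt{w^2+\delta^2},\qquad m=\rho*a,\qquad F=\int w\log m .
\end{equation}
Note that $m\ge\delta$.

\subsection{Rate of change of the functional}

\begin{lemma}\label{Flemma}
If $v$ is smooth and $v_t+vv_x=R$, then
\[
\frac{dF}{dt}\le-\|w\|^2+\frac{5}{4\kappa}\big(3\|w\|+\delta\sqrt L\big)\|w_x\|
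+\kappa\|R\|_1+\frac54\|R_x\|_1+\frac54\delta^2L .
\]
\end{lemma}

\begin{proof}
\emph{Pointwise bounds.} Since $|\rho'|=\kappa\rho$, the function $p=m_x/(\kappa m)$ satisfies $|p|\le1$. From $a=m-\kappa^{-2}m_{xx}$ we get $a/m=1-\kappa^{-1}p_x-p^2$. Therefore
\[
\rho*(a/m)=1-\kappa^{-1}\rho'*p-\rho*p^2\le1+\rho*\big(|p|-p^2\big)\le\tfrac54 .
\]
Put $g=\rho*(w/m)$. As $|w|\le a$, we obtain
\begin{equation}\label{pw}
|m_x|\le\kappa m,\qquad |g|\le\tfrac54,\qquad |g_x|\le\tfrac54\kappa .
\end{equation}

\emph{Time derivative.} The functions $w$ and $a$ satisfy
\[
w_t+(vw)_x=R_x,\qquad a_t+(va)_x=\frac wa\,(R_x+\delta^2).
\]
By self-adjointness, $dF/dt=\int w_t\log m+\int g\,a_t$. Integration by parts gives
\begin{equation}\label{dF}
\frac{dF}{dt}=\int v\Big(\frac wm\,m_x+a\,g_x\Big)-\int R\,\frac{m_x}{m}+\int g\,\frac wa\,(R_x+\delta^2).
\end{equation}
By \eqref{pw}, the last two terms are together at most $\kappa\|R\|_1+\frac54\|R_x\|_1+\frac54\delta^2L$.

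\emph{Transport term.} Because $w/m=g-\kappa^{-2}g_{xx}$ and $a=m-\kappa^{-2}m_{xx}$, the bracket in \eqref{dF} is an exact derivative:
\[
\frac wm\,m_x+a\,g_x=\big(mg-\kappa^{-2}m_xg_x\big)_x .
\]
Integrate by parts, substitute $mg=w+\kappa^{-2}mg_{xx}$, and integrate by parts once more. The first term of \eqref{dF} becomes
\[
-\int w\big(mg-\kappa^{-2}m_xg_x\big)=-\|w\|^2+\kappa^{-2}\int g_x\,\big(w_xm+2wm_x\big).
\]
Finally, $\|m\|\le\|a\|\le\|w\|+\delta\sqrt L$ and $\|m_x\|\le\|a_x\|\le\|w_x\|$. The bound on $g_x$ in \eqref{pw} and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{A positive band-limited filter}\label{filter}

For $K>0$ let $b(\xi)=\sqrt{2/K}\cos(\pi\xi/K)$ on $|\xi|\le K/2$, and $b=0$ elsewhere. Define
\[
G(y)=\frac1{2\pi}\Big|\int_{\mathbb R}b(\xi)e^{i\xi y}\,d\xi\Big|^2,\qquad \sigma=\frac\pi K .
\]
This is Bohman's kernel \cite{Bohman}. It is even and nonnegative, and Plancherel's theorem gives
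\[
\int_{\mathbb R}G\,dy=\int_{\mathbb R}b^2\,d\xi=1,\qquad
\int_{\mathbb R}y^2G\,dy=\int_{\mathbb R}(b')^2\,d\xi=\sigma^2 .
\]
Its Fourier multiplier $\gamma(k)=\int_{\mathbb R} b(\xi)b(\xi-k)\,d\xi$ vanishes for $|k|\ge K$. Since also $\gamma(k)=\int_{\mathbb R} G(y)\cos ky\,dy$, we have $1-\gamma^2\le2(1-\gamma)\le\sigma^2k^2$. Hence
\begin{equation}\label{bracket}
[f]^2:=\|f\|^2-\|G*f\|^2\le\sigma^2\|f_x\|^2 .
\end{equation}

As is usual in coarse-graining arguments \cite{CET,IKX}, we use the local covariance
\[
\Gamma(f_1,f_2)=G*(f_1f_2)-(G*f_1)(G*f_2).
\]
Since $G$ is a probability density, $\Gamma(f_1,f_2)^2\le\Gamma(f_1,f_1)\Gamma(f_2,f_2)$ pointwise. Also $\int\Gamma(f,f)=[f]^2$. Thus $\|\Gamma(f_1,f_2)\|_1\le[f_1][f_2]$.

Set $v=G*u$ and $\tau=\frac12\Gamma(u,u)$. Then
\[
G*(uu_x)=vv_x+\tau_x,\qquad \tau_x=\Gamma(u,u_x),\qquad \tau_{xx}=\Gamma(u_x,u_x)+\Gamma(u,u_{xx}),
\]
and \eqref{bracket} yields
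\begin{equation}\label{tau}
\|\tau\|_1\le\tfrac12\sigma^2X^2,\qquad
\|\tau_x\|_1\le\sigma^2XY,\qquad
\|\tau_{xx}\|_1\le\sigma^2Y^2+\sigma X[u_{xx}].
\end{equation}

\subsection{The key inequality}

\begin{proposition}\label{key}
Let $u$ be smooth and put $\Lambda=G*(u_t+uu_x)$. Define $F$ by \eqref{Fdef} with $v=G*u$ and $\kappa=2/\sigma$. Then
\[
2\frac{dF}{dt}\le-X^2+23\sigma^2Y^2+\frac4\sigma\|\Lambda\|_1+\frac52\|\Lambda_x\|_1
+\frac54\sigma\delta\sqrt L\,Y+\frac52\delta^2L .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Flemma} with $R=\Lambda-\tau_x$. By \eqref{bracket},
\[
X^2-\sigma^2Y^2\le\|w\|^2\le X^2,\qquad \|w_x\|^2+[u_{xx}]^2=Y^2 .
\]
The terms containing $\Lambda$ or $\delta$ are as stated. By \eqref{tau}, the remaining terms in the bound for $dF/dt$ are at most
\[
-X^2+\tfrac94\sigma^2Y^2+2\sigma XY+\sigma X\Big(\tfrac{15}8\|w_x\|+\tfrac{10}8[u_{xx}]\Big).
\]
By the Cauchy--Schwarz inequality, the last bracket is at most $\frac18\sqrt{325}\,Y\le2.3\,Y$. Twice the displayed expression is therefore at most
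\[
-2X^2+4.5\,\sigma^2Y^2+8.6\,\sigma XY\le-X^2+(4.5+4.3^2)\,\sigma^2Y^2 ,
\]
and $4.5+4.3^2=22.99$.
\end{proof}

\section{Dissipativity of Resolved Truncations}

We now prove Theorem~\ref{main}. Let $u$ be admissible, and take $K=5\pi$, $\sigma=1/5$ and $\delta=1$.

\subsection{Control of the energy production}

By (H1), $G*\eta=0$. Hence $\Lambda=-w_x-w_{xxx}$, and
\begin{equation}\label{veq}
v_t+\big(\tfrac12v^2+\tau+w+w_{xx}\big)_x=0 .
\end{equation}
The function $w$ contains only wavenumbers below $5\pi$, so
\begin{equation}\label{bern}
\|\partial_x^jw\|_1\le\sqrt L\,\|\partial_x^jw\|\le C\sqrt L\,Y,\qquad 1\le j\le4 .
\end{equation}
Multiplying Proposition~\ref{key} by $25$ gives
\[
50\frac{dF}{dt}\le-25X^2+23Y^2+C\sqrt L\,Y+CL .
\]
By (H2), $12\frac{d}{dt}\|u\|^2\le24X^2-24Y^2$. Adding the two inequalities,
\begin{equation}\label{small}
\frac{d}{dt}\big(12\|u\|^2+50F\big)\le-X^2-Y^2+C\sqrt L\,Y+CL .
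\end{equation}
The production term has changed sign, while part of the dissipation remains.

\subsection{Control of the longest waves}

Let $h$ be the mean-zero primitive of $v$. We use a smoothed maximum of $h$, namely
\[
M=\log\Big(\frac1L\int e^h\Big),\qquad \mu=\frac{e^h}{\int e^h}.
\]
Jensen's inequality and $\|h\|_\infty\le\|v\|_1$ give $0\le M\le\sqrt L\,\|u\|$.

The spatial mean of $\frac12v^2+\tau=\frac12G*u^2$ is $\|u\|^2/(2L)$. Thus \eqref{veq} integrates to
\[
h_t=\frac{\|u\|^2}{2L}-\tfrac12v^2-\tau-w-w_{xx}.
\]
Since $\mu_x=v\mu$, we have $\int\mu v^2=-\int\mu w$. Therefore
\[
\frac{dM}{dt}=\int\mu h_t=\frac{\|u\|^2}{2L}-\int\mu\big(\tau+\tfrac12w+w_{xx}\big).
\]
By \eqref{tau},
\[
\|\tau\|_\infty\le L^{-1}\|\tau\|_1+\|\tau_x\|_1\le\tfrac1{25}(X^2+Y^2).
\]
The functions $w$ and $w_{xx}$ have zero mean, so \eqref{bern} gives $\|w\|_\infty+\|w_{xx}\|_\infty\le C\sqrt L\,Y$. As $\mu$ is a probability density,
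\begin{equation}\label{large}
\frac{dM}{dt}\ge\frac{\|u\|^2}{2L}-\frac1{25}(X^2+Y^2)-C\sqrt L\,Y .
\end{equation}

\subsection{The Lyapunov function}

Since $m\ge1$, we have $0\le\log m\le2\sqrt m$. Moreover $\int m=\int a\le L+\sqrt L\,\|w\|$ and $\|w\|\le5\pi\|u\|$. Hence
\[
|F|\le2\|w\|\big(L+\sqrt L\,\|w\|\big)^{1/2}\le C\big(L^{1/2}\|u\|+L^{1/4}\|u\|^{3/2}\big).
\]
By Young's inequality there is an absolute constant $C_1$ with $|50F-M|\le\|u\|^2+C_1L$. The function
\[
W=12\|u\|^2+50F-M+C_1L
\]
therefore satisfies
\begin{equation}\label{equiv}
11\|u\|^2\le W\le13\|u\|^2+2C_1L .
\end{equation}
Subtract \eqref{large} from \eqref{small} and absorb $C\sqrt L\,Y$ by Young's inequality. This gives
\begin{equation}\label{lyap}
\frac{dW}{dt}\le-\frac12(X^2+Y^2)-\frac{\|u\|^2}{2L}+CL .
\end{equation}
Integrating \eqref{lyap} and using \eqref{equiv} proves \eqref{avg}. The same two inequalities give $dW/dt\le-W/(26L)+CL$, so that
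\[
W(t)\le e^{-t/(26L)}W(0)+CL^2 .
\]
By \eqref{equiv} this implies \eqref{ball}, and Theorem~\ref{main} is proved. \qed

\section{Lyapunov Exponents and Extensivity}

For $N+1\ge5L/2$, Theorem~\ref{main} gives \eqref{Gal} a compact global attractor $\mathcal A$. The standard trace method \cite{Temam} converts \eqref{avg} into bounds on the Lyapunov spectrum.

\begin{corollary}\label{ext}
Let $N+1\ge5L/2$. The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_{2N}$ of any ergodic invariant probability measure of \eqref{Gal} satisfy
\[
\lambda_1+\dots+\lambda_d\le CL-d^5/L^4,\qquad 1\le d\le2N .
\]
In particular, both the number and the sum of the positive exponents are at most $CL$. The Hausdorff dimension of $\mathcal A$ lies between $L/\pi-2$ and $CL$.
\end{corollary}

\begin{proof}
Let $\varphi_1,\dots,\varphi_d\in E_N$ be orthonormal and put $D=\sum_j\|\varphi_j''\|^2$. The trace of the linearized vector field on their span is
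\begin{equation}\label{trace}
\mathrm{Tr}_d=\sum_j\|\varphi_j'\|^2-D-\frac12\sum_j\int u_x\varphi_j^2 .
\end{equation}
The first sum is at most $\sqrt{dD}\le d+D/4$.

For the last sum let $B=1-\partial_x^2$. Then $\sum_j\|B\varphi_j\|^2\le2(d+D)$. Bessel's inequality, applied to each Fourier coefficient, gives
\[
\sum_j\|B^{-1}(u_x\varphi_j)\|^2\le\frac{X^2}L\sum_{n\in\mathbb Z}\frac1{(1+k_n^2)^2}
\le\Big(\frac1L+\frac14\Big)X^2\le\frac{X^2}2 .
\]
Writing $\int u_x\varphi_j^2=\int (B\varphi_j)\,B^{-1}(u_x\varphi_j)$, we find $|\sum_j\int u_x\varphi_j^2|\le X\sqrt{d+D}$.

The min--max principle gives $D\ge\sum_{j\le d}(\pi j/L)^4\ge\pi^4d^5/(5L^4)$. Hence
\[
\mathrm{Tr}_d\le\tfrac54d-\tfrac12D+\tfrac14X^2\le CL-d^5/L^4+\tfrac14X^2 .
\]
By Liouville's formula and \eqref{avg}, the linearized flow along any orbit in $\mathcal A$ multiplies $d$-dimensional volumes by at most $C_L\exp\{t(CL-d^5/L^4)\}$. Here $C_L$ depends only on $L$. This proves the bound on the exponents.

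A $C^1$ map that uniformly contracts $d$-volumes on a compact invariant set forces that set to have Hausdorff dimension at most $d$ \cite{DO}. This gives $\dim_H\mathcal A\le CL$. Finally, $\mathcal A$ contains the unstable manifold of $u=0$, whose dimension is $2\,\#\{n\ge1:k_n<1\}\ge L/\pi-2$.
\end{proof}

\section{Structural Instability and the Limits of Quadratic Lyapunov Functions}

\subsection{Under-resolved truncations}

The following observations are elementary, and we claim no novelty for them. They show that the order $L$ in Theorem~\ref{main} is optimal.

\begin{proposition}\label{under}
Let $N\ge1$.
\begin{enumerate}
\item[(a)] If $\lfloor N/2\rfloor+1<L/(2\pi)$, and in particular if $N<L/\pi-2$, then \eqref{Gal} has an exponentially growing solution.
\item[(b)] The divergence of the vector field \eqref{Gal} is constant and has the sign of
\[
5L^2/(4\pi^2)-(3N^2+3N-1).
\]
If it is positive, Lebesgue almost every solution is unbounded for $t\ge0$.
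\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $n=\lfloor N/2\rfloor+1$. Then $n\le N<2n$ and $k_n<1$. The projection removes the second harmonic of $\sin k_nx$, so $e^{(k_n^2-k_n^4)t}\sin k_nx$ is a solution.

(b) Use \eqref{trace} with the full Fourier basis, for which $\sum_j\varphi_j^2$ is constant. The divergence equals $2\sum_{n\le N}(k_n^2-k_n^4)$, and
\[
\sum_{n\le N}n^4=\tfrac15(3N^2+3N-1)\sum_{n\le N}n^2 .
\]
This gives the sign. The initial data whose forward orbits stay in a given closed ball form a compact, forward invariant set. If the flow expands volume, this set must have measure zero. Take the union over balls of integer radius.
\end{proof}

\subsection{Contrast with the background flow method}

Bronski and Gambill \cite{BG} showed, for a large class of profiles, that the background flow method cannot give a radius below $L^{3/2}$ for the PDE. We prove a corresponding obstruction for the number of modes. It holds for every profile, and already for odd solutions.

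\begin{proposition}\label{barrier}
Let $L\ge8\pi$ and $N\ge L$. Suppose there is $\phi\in L^2$ such that the derivative of $\|u-\phi\|^2$ along \eqref{Gal} is nonpositive at every odd $u\in E_N$ of sufficiently large norm. Then $N\ge cL^{4/3}$.
\end{proposition}

\begin{proof}
We may replace $\phi$ by $P_N\phi$. Then $\frac12\frac{d}{dt}\|u-\phi\|^2$ equals $-Q(u)$ plus a term linear in $u$, where
\[
Q(u)=\|u_{xx}\|^2-\|u_x\|^2+\frac12\int\phi_xu^2 .
\]
Thus $Q\ge0$ on the odd elements of $E_N$. We construct three such elements for which the terms containing $\phi$ cancel.

Choose an allowed wavenumber $k\in[\frac14,\frac12]$, which exists because $k_1\le\frac14$. Let $s=\operatorname{sgn}\sin k_1x$ and $\chi=G*s$, where $G$ is the filter of Section~\ref{filter} with $K=k_N/8$. Then $\chi$ is an odd trigonometric polynomial with $|\chi|\le1$ and with wavenumbers below $K$. The square wave $s$ has total variation $4$ per period, so the Fourier coefficients of $s_x$ are at most $4/L$ in modulus. Consequently
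\[
\|1-\chi^2\|_1\le2\|s-\chi\|_1\le8\sigma=\frac{64\pi}{k_N},\qquad
\|\chi_x\|^2\le\frac{16K}\pi,\qquad \|\chi_{xx}\|\le K\|\chi_x\| .
\]

Put $\psi_1=\sin kx$ and $\psi_2=\chi\cos kx$. These are odd elements of $E_N$. The function
\[
\omega=1-\psi_1^2-\psi_2^2=(1-\chi^2)\cos^2kx
\]
is a nonnegative cosine polynomial of some degree $r$, with $k_r\le k_N/4+1$. By the Fej\'er--Riesz theorem, $\omega=|\beta|^2$ for some $\beta=\sum_{j=0}^r\beta_je^{ik_jx}$ with real coefficients.

Let $q=\lfloor N/2\rfloor+1$ and $\psi_3=\sqrt2\sum_j\beta_j\sin k_{q+j}x$. Since $k_N\ge2\pi$, we have $k_{q+r}\le\frac34k_N+\frac54\le k_N$. So $\psi_3$ is also an odd element of $E_N$, and
\[
\psi_1^2+\psi_2^2+\psi_3^2=1-\operatorname{Re}\big(\beta^2e^{2ik_qx}\big).
\]
The last term contains only modes of index at least $2q>N$. Hence $\sum_i\int\phi_x\psi_i^2=0$, and $\|\psi_3\|^2=\int\omega\le64\pi/k_N$.

The bounds above give $\|\psi_2''\|^2\le k^4L+Ck_N^3$ and $\|\psi_3''\|^2\le Ck_N^3$. Therefore
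\[
0\le\sum_{i=1}^3Q(\psi_i)\le\frac L2(k^4-k^2)+k^4L+Ck_N^3\le-\frac L{128}+Ck_N^3 .
\]
Thus $k_N\ge cL^{1/3}$, which is the claim.
\end{proof}

\section{Volume Contraction versus Energy Transfer}

\subsection{Transfer to short waves without dissipation}

The mechanism behind Theorem~\ref{main} is present in the truncated inviscid Burgers equation
\begin{equation}\label{TB}
u_t+P_N(uu_x)=0,\qquad u(t)\in E_N,
\end{equation}
which preserves both energy and volume. Simulations show that typical solutions spread their energy up to the cutoff \cite{MT,Ray}. Proposition~\ref{key} gives a weaker form of this statement for \emph{every} solution, with no ergodic hypothesis.

\begin{corollary}
Every solution of \eqref{TB} satisfies
\[
\liminf_{T\to\infty}\frac1T\int_0^T\Big(23\pi^2\|u_{xx}\|^2-k_{N+1}^2\|u_x\|^2\Big)dt\ge0 .
\]
The constant $23\pi^2$ cannot be replaced by a number below $4$.
\end{corollary}

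\begin{proof}
Take $K=k_{N+1}$ in Proposition~\ref{key}, so that $\Lambda=0$. Since $\|u\|$ is conserved, $Y$ is bounded in time, and so is $F$ for fixed $\delta$. Average over $[0,T]$, let $T\to\infty$, and then let $\delta\to0$. For the last claim take $N$ odd and the steady solution $\sin k_{(N+1)/2}x$.
\end{proof}

\subsection{Structural differences}

The regimes of \eqref{Gal} are collected below. The first column is asymptotic for large $L$. The last column is exact for the length $L=32$ used in \cite{Datta}.

\begin{center}
\begin{tabular}{lllc}
\hline
$N/L$ & Volume & Solutions & $L=32$\\
\hline
below $0.205$ & expands & almost all unbounded & $N\le6$\\
$0.205$ to $0.318$ & contracts & some unbounded & $7\le N\le9$\\
$0.318$ to $2.5$ & contracts & not decided here & $10\le N\le78$\\
above $2.5$ & contracts & absorbing ball & $N\ge79$\\
\hline
\end{tabular}
\end{center}

The second row shows that a negative Jacobian trace, the property emphasized in \cite{Datta}, does not by itself produce an absorbing set. The model must also retain the interactions that move energy to damped scales. The PDE computation in \cite{Datta} uses $256$ Fourier modes with the $2/3$ rule, which amounts to $N=85$. Its spatial discretization therefore lies in the last row.

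\section{Conclusion and Outlook}

We have shown that the number of Fourier modes needed to retain the dissipative structure of the KS equation is proportional to the domain length, with the explicit bounds \eqref{threshold}. In summary:
\begin{itemize}
\item One cutoff wavenumber, $5\pi$, suffices on every domain and for every energy-stable closure above it.
\item Above this cutoff, the mean dissipation and the positive Lyapunov exponents of the Galerkin model obey extensive upper bounds, uniformly in $N$.
\item The background flow method needs at least of order $L^{4/3}$ modes, so it cannot reach this threshold.
\end{itemize}

\subsection*{Outlook}

The following questions are not settled here.
\begin{enumerate}
\item Does $N_*(L)/L$ converge, and is the limit $1/\pi$? This would mean that it is enough to retain the second harmonic of every unstable mode.
\item Can the radius $O(L)$ in \eqref{ball} be lowered at fixed resolution, for example to the value $O(L^{5/6})$ proved in \cite{IKX} for the PDE?
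\item Does the theorem extend to time-stepping and finite-difference schemes, which need not satisfy (H1)?
\item Is there a matching lower bound on the entropy? Corollary~\ref{ext} limits the amount of chaos per unit length but does not prove that chaos occurs.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Lorenz} E.~N.~Lorenz, Deterministic nonperiodic flow, \emph{J. Atmos. Sci.} \textbf{20}, 130--141 (1963).

\bibitem{KT} Y.~Kuramoto and T.~Tsuzuki, Persistent propagation of concentration waves in dissipative media far from thermal equilibrium, \emph{Prog. Theor. Phys.} \textbf{55}, 356--369 (1976).

\bibitem{Siv} G.~I.~Sivashinsky, Nonlinear analysis of hydrodynamic instability in laminar flames I, \emph{Acta Astronautica} \textbf{4}, 1177--1206 (1977).

\bibitem{Datta} S.~Datta, Structural distinction in ODE and PDE chaos: Lorenz vs Kuramoto--Sivashinsky equation, arXiv:2604.09086 (2026).

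\bibitem{Michelson} D.~Michelson, Steady solutions of the Kuramoto--Sivashinsky equation, \emph{Physica D} \textbf{19}, 89--111 (1986).

\bibitem{Wilczak} D.~Wilczak, Chaos in the Kuramoto--Sivashinsky equations: a computer-assisted proof, \emph{J. Differential Equations} \textbf{194}, 433--459 (2003).

\bibitem{NST} B.~Nicolaenko, B.~Scheurer and R.~Temam, Some global dynamical properties of the Kuramoto--Sivashinsky equations: nonlinear stability and attractors, \emph{Physica D} \textbf{16}, 155--183 (1985).

\bibitem{CEES} P.~Collet, J.-P.~Eckmann, H.~Epstein and J.~Stubbe, A global attracting set for the Kuramoto--Sivashinsky equation, \emph{Commun. Math. Phys.} \textbf{152}, 203--214 (1993).

\bibitem{Goodman} J.~Goodman, Stability of the Kuramoto--Sivashinsky and related systems, \emph{Comm. Pure Appl. Math.} \textbf{47}, 293--306 (1994).

\bibitem{BG} J.~C.~Bronski and T.~N.~Gambill, Uncertainty estimates and $L_2$ bounds for the Kuramoto--Sivashinsky equation, \emph{Nonlinearity} \textbf{19}, 2023--2039 (2006).

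\bibitem{FJKT} C.~Foias, M.~S.~Jolly, I.~G.~Kevrekidis and E.~S.~Titi, Dissipativity of numerical schemes, \emph{Nonlinearity} \textbf{4}, 591--613 (1991).

\bibitem{JKT} M.~S.~Jolly, I.~G.~Kevrekidis and E.~S.~Titi, Preserving dissipation in approximate inertial forms for the Kuramoto--Sivashinsky equation, \emph{J. Dynam. Differential Equations} \textbf{3}, 179--197 (1991).

\bibitem{GF} D.~Goluskin and G.~Fantuzzi, Bounds on mean energy in the Kuramoto--Sivashinsky equation computed using semidefinite programming, \emph{Nonlinearity} \textbf{32}, 1705--1730 (2019).

\bibitem{GO} L.~Giacomelli and F.~Otto, New bounds for the Kuramoto--Sivashinsky equation, \emph{Comm. Pure Appl. Math.} \textbf{58}, 297--318 (2005).

\bibitem{Otto} F.~Otto, Optimal bounds on the Kuramoto--Sivashinsky equation, \emph{J. Funct. Anal.} \textbf{257}, 2188--2245 (2009).

\bibitem{GJO} M.~Goldman, M.~Josien and F.~Otto, New bounds for the inhomogenous Burgers and the Kuramoto--Sivashinsky equations, \emph{Comm. Partial Differential Equations} \textbf{40}, 2237--2265 (2015).

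\bibitem{IKX} B.~Ingimarson, I.~Kukavica and Q.~Xu, An $L^{5/6}$ bound for the periodic Kuramoto--Sivashinsky equation, arXiv:2611.04134 (2026).

\bibitem{Bohman} H.~Bohman, Approximate Fourier analysis of distribution functions, \emph{Ark. Mat.} \textbf{4}, 99--157 (1960).

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Commun. Math. Phys.} \textbf{165}, 207--209 (1994).

\bibitem{Temam} R.~Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, Springer, New York (1988).

\bibitem{DO} A.~Douady and J.~Oesterl\'e, Dimension de Hausdorff des attracteurs, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{290}, 1135--1138 (1980).

\bibitem{MT} A.~J.~Majda and I.~Timofeyev, Remarkable statistical behavior for truncated Burgers--Hopf dynamics, \emph{Proc. Natl. Acad. Sci. USA} \textbf{97}, 12413--12417 (2000).

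\bibitem{Ray} S.~S.~Ray, U.~Frisch, S.~Nazarenko and T.~Matsumoto, Resonance phenomenon for the Galerkin-truncated Burgers and Euler equations, \emph{Phys. Rev. E} \textbf{84}, 016301 (2011).

\end{thebibliography}
\end{document}
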